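\documentclass[12pt]{amsart}
\usepackage{a4wide}
\usepackage{amsmath,amssymb}

\newcommand{\be}{\beta}
\newcommand{\e}{\varepsilon}
\newcommand{\si}{\sigma}
\newcommand{\Om}{\Omega}
\newcommand{\m}{\mathfrak m}
\newcommand{\ov}{\overline}
\newcommand{\N}{\mathbb N}
\newcommand{\R}{\mathbb R}
\newcommand{\cA}{\mathcal A}
\newcommand{\cB}{\mathcal B}
\newcommand{\br}{\mathbf r}
\newcommand{\by}{\mathbf y}
\DeclareMathOperator{\Per}{Per}

\newtheorem{lemma}{Lemma}[section]
\newtheorem{prop}[lemma]{Proposition}
\newtheorem{thm}[lemma]{Theorem}
\theoremstyle{definition}
\newtheorem{Def}[lemma]{Definition}
\theoremstyle{remark}
\newtheorem{rmk}[lemma]{Remark}
\numberwithin{equation}{section}

\title[Periodic unique expansions]{Periodic unique expansions:\\
how far the Sharkovski\u{\i} ordering extends}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
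Allouche, Clarke and Sidorov proved that periodic unique expansions with digits $0,1$ appear in the Sharkovski\u{\i} order as the base grows, and asked for an analogue for general digit sets in $\R^d$.

We first give each of the two digits its own base. We find all pairs of bases that admit a given period and list the possible sets of periods. Along an increasing path of bases, the periods appear in the Sharkovski\u{\i} order if and only if the path passes through the point where both bases equal the Komornik--Loreti constant.

For arbitrary real digits we prove a structure theorem for the set of periods when the attractor is an interval. In general no such theorem exists: every set of positive integers containing $1$ is the set of periods for some digit set on the line, and also for some digit set in $\R^{13}$ whose attractor is a cube.
\end{abstract}

\maketitle

\section{Background and statement of results}\label{sec:intro}

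Let $\Om\subset\R^d$ be a finite set of at least two \emph{digits}, and let $\be>1$. A sequence $\e=\e_0\e_1\dots$ of digits is an \emph{expansion} of the point
\[
\pi(\e)=\sum_{k\ge0}\e_k\be^{-k},
\]
and it is \emph{unique} if this point has no other expansion. The set $K$ of all points $\pi(\e)$ is the \emph{attractor}. We say that there are \emph{no holes} if $K$ is convex. Throughout, ``period'' means least period, $\si$ is the shift, and a \emph{cycle} is the $\si$-orbit of a periodic sequence. Let $\Per(\Om,\be)\subset\N=\{1,2,\dots\}$ be the set of periods of unique expansions. It contains $1$, since an extreme point of $\Om$ gives a unique constant sequence. Put
\[
U_n(\Om)=\{\be>1:n\in\Per(\Om,\be)\}.
\]
The Sharkovski\u{\i} ordering \cite{Sh} is
\[
3\rhd5\rhd7\rhd\cdots\rhd2\cdot3\rhd2\cdot5\rhd\cdots\rhd4\cdot3\rhd4\cdot5\rhd\cdots\rhd8\rhd4\rhd2\rhd1 .
\]

\begin{thm}[Allouche, Clarke and Sidorov \cite{ACS}]\label{thm:acs}
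For $n\ge2$ the set $U_n(\{0,1\})\cap(1,2)$ is an interval $(\be_n,2)$, and $\be_n<\be_{n'}$ if and only if $n\lhd n'$.
\end{thm}

The paper \cite{ACS} closes by asking for an analogue for general $\Om$. Ge and Tan \cite{GT} obtained the same ordering for $\Om=\{0,1,\dots,M\}$. For the vertices of a triangle, Kong and Zhang \cite{KZ} found the thresholds for those unique expansions whose orbits avoid the overlaps of the three smaller triangles. There the Sharkovski\u{\i} ordering governs the multiples of $3$.

Our first result concerns two digits with separate bases $q_0,q_1>1$, in which a $0$-$1$ sequence has the value $\sum_{k\ge0}\e_k/(q_{\e_0}\cdots q_{\e_k})$. Komornik, Steiner and Zou \cite{KSZ} determined when the set of unique expansions of this kind is trivial, countable or uncountable. Write $\Per(q_0,q_1)$ for its set of periods. Put $s=1/q_0$ and $t=1/q_1$. For a word $u$ with $|u|_0$ zeros and $|u|_1$ ones put $\lambda(u)=s^{|u|_0}t^{|u|_1}$, and let
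\[
A(\e)=\sum_{k:\,\e_k=1}\lambda(\e_0\dots\e_{k-1}),\qquad
B(\e)=\sum_{k:\,\e_k=0}\lambda(\e_0\dots\e_{k-1}).
\]
The value of $\e$ is $tA(\e)$. Fractions $p/q$ are always in lowest terms. For $r=p/q\in(0,1)$ define a substitution by
\[
\rho_r(0)=01w_1\dots w_{q-2},\quad \rho_r(1)=10w_1\dots w_{q-2},\qquad
w_j=\lfloor(j+1)r\rfloor-\lfloor jr\rfloor .
\]
Let $\mathcal R_n$ be the finite set of tuples $\br=(r_1,\dots,r_k)$ of rationals in $(0,1)$ whose denominators have product $n$, and put $\rho_\br=\rho_{r_1}\cdots\rho_{r_k}$. The Thue--Morse sequence $\m=\m_0\m_1\ldots=0110\dots$ is fixed by $\rho_{1/2}$. The Komornik--Loreti constant $\be_{KL}\approx1.787$ is defined by $\sum_{k\ge0}\m_k\be_{KL}^{-k}=1$, see \cite{KL}.

\begin{Def}
A \emph{chain} is a finite or infinite set $\{1=n_0<n_1<\cdots\}$ in which each term divides the next. An \emph{end set} at $x\in(0,1)$ is either empty or, when $x=p/q$, a set $\{q\}\cup\{kq:k\ge k_0\}$ with $2\le k_0\le\infty$. A \emph{basic set} is a set
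\[
\{n:\alpha<j/n<\gamma\text{ for some integer }j\}\cup E_\alpha\cup E_\gamma,
\]
where $0<\alpha<\gamma<1$ and $E_\alpha,E_\gamma$ are end sets at $\alpha,\gamma$.
\end{Def}

\begin{thm}\label{thm:two}
\begin{enumerate}
\item An integer $n\ge2$ belongs to $\Per(q_0,q_1)$ if and only if
\[
A(\rho_\br(0^\infty))<1\quad\text{and}\quad B(\rho_\br(1^\infty))<1
\]
for some $\br\in\mathcal R_n$. No $\br$ can be omitted from this criterion.
\item The sets $\Per(q_0,q_1)$ are exactly the chains and the sets $\{n_0,\dots,n_l\}\cup n_lQ$, where $\{n_0<\dots<n_l\}$ is a chain and $Q$ is basic.
\item Let $(q_0(\tau),q_1(\tau))$, $0\le\tau\le1$, be a continuous path with nondecreasing coordinates, whose set of periods is $\{1\}$ at $\tau=0$ and $\N$ at $\tau=1$. Then each period $n\ge2$ is present exactly on an interval $(\tau_n,1]$. We have $\tau_n<\tau_{n'}$ for all $2\le n\lhd n'$ if and only if the path contains $(\be_{KL},\be_{KL})$.
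\end{enumerate}
\end{thm}

Theorem~\ref{thm:acs} is the case of the diagonal path. The combinatorics behind (1) and (2) is that of Lorenz maps. Their periods were described through the rotation interval by Alsed\`a, Llibre, Misiurewicz and Tresser \cite{ALMT}, and (2) is the counterpart of that description. The substitutions $\rho_r$ were applied to the doubling map with a hole in \cite{GS,HS}. We prove directly what we need of this theory.

We return to a single base and allow any digits. Call a subset of $\N$ \emph{elementary} if it is a singleton or a cofinite subset of $g\N$ for some $g\in\N$.

\begin{thm}\label{thm:line}
\begin{enumerate}
\item Suppose that $\Om\subset\R$ has $m$ elements and there are no holes in base $\be$. Then $\Per(\Om,\be)$ is the union of an at most countable family of elementary sets such that, for every $x\ge1$, fewer than $6m$ of them have their least element in $[x,2x]$.
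\item Every finite union of elementary sets that contains $1$ is the set of periods for some real digit set and some base without holes.
\item For each $n\ge2$ there is an open interval $I$ such that, for any $\be_2,\dots,\be_n\in I$, some $\Om\subset\R$ has no holes in the bases from $I$ and satisfies $U_k(\Om)=(\be_k,\infty)$ for $2\le k\le n$.
\end{enumerate}
\end{thm}

Thus finitely many periods may appear in any order, but some forcing remains. For example, in (1), if $6m$ primes in an interval $[x,2x]$ are periods, then all large integers are periods. Indeed, a prime in an elementary set that is not cofinite in $\N$ is its least element.

The main result shows that all forcing is lost if we allow holes, or if we allow higher dimension. So the problem of \cite{ACS}, posed for arbitrary digit sets, has a negative answer.

\begin{thm}\label{thm:all}
\begin{enumerate}
\item For every $\be\ge93$ there is a finite set $\Om\subset\R$ with the following property. For every $P\subset\N$ with $1\in P$ there is a real number $e^*$ such that
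\[
\Per(\Om\cup\{e^*\},\be)=P.
\]
More generally, let $L\ge2$ be an integer and $\be\ge15L(L+1)+3$. Then there is a finite $\Om\subset\R$ such that, given any integers $0\le c_n\le(L-1)^{n-1}$, some set $\Om\cup\{e^*\}$ has exactly $c_n$ unique cycles of period $n$ for every $n\ge2$.
\item For every sufficiently large $\be$ and every $P\subset\N$ with $1\in P$, there is a finite $\Om\subset\R^{13}$ whose attractor is a cube and for which $\Per(\Om,\be)=P$.
\end{enumerate}
\end{thm}

With $m$ digits there are at most $m^n$ cycles of period $n$. Hence the sequences $(c_n)_{n\ge2}$ that count unique cycles are exactly the sequences of nonnegative integers of at most exponential growth. It is known that every set of periods occurs for some subshift, see for instance \cite{dJ}. The point here is that finitely many digits and one base suffice.

Theorem~\ref{thm:two} is proved in Section~\ref{sec:two}. Section~\ref{sec:line} contains the proof of Theorem~\ref{thm:line} and a way of turning a graph into a digit set. In Section~\ref{sec:all} we use it to prove Theorem~\ref{thm:all}, and we show that $U_2(\Om)$ need not be an interval even for three real digits.

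\section{Proof of the theorem on two bases}\label{sec:two}

In this section all cycles are nonconstant, and $\prec$ is the lexicographic order. Exchanging $0$ and $1$, written $\e\mapsto\ov\e$, reverses the order and exchanges $A$ with $B$ and $s$ with $t$. We often prove only one of two statements related by this symmetry.

We have $A(0\e)=sA(\e)$, $A(1\e)=1+tA(\e)$ and $(1-t)A+(1-s)B=1$. A sequence is unique if and only if
\begin{equation}\label{eq:crit}
\begin{aligned}
A(\eta)&<1\quad\text{for each of its shifts $\eta$ that begins with }0,\\
B(\eta)&<1\quad\text{for each of its shifts $\eta$ that begins with }1.
\end{aligned}
\end{equation}
Sufficiency holds because $A\ge1$ on sequences that begin with $1$, and $B\ge1$ on those that begin with $0$. If $s+t<1$, then \eqref{eq:crit} always holds. If $s+t\ge1$, then $A$ takes every value in $[0,1/(1-t)]$, hence every value in $[1,1/(1-t)]$ on sequences that begin with $1$. With the symmetric statement for $B$, this gives necessity.

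For a cycle $C$, let $a(C)$ be its largest element that begins with $0$, and $b(C)$ its smallest element that begins with $1$. The sequence $1\max C$ exceeds $\max C$ and so is not in $C$. Hence $a(C)=0\max C$, and likewise $b(C)=1\min C$. The next lemma is a form of Parry's argument \cite{Pa}.

\begin{lemma}\label{lem:order}
Let $a$ begin with $0$ and satisfy $A(a)\le1$. Let $Y$ be the set of sequences all of whose shifts beginning with $0$ are $\preceq a$. If $\eta\in Y$, $\eta\prec\xi$ and $\xi$ has infinitely many ones, then $A(\eta)<A(\xi)$.
\end{lemma}

\begin{proof}
Let $\delta=\sup\{A(\eta)-A(\xi):\eta\in Y,\ \eta\preceq\xi\}\ge0$. If $\eta\in Y$ and $\eta\prec\xi$, write $\eta=u\eta'$ and $\xi=u\xi'$, where $\eta'$ begins with $0$ and $\xi'$ with $1$. Then $A(\xi')\ge1\ge A(a)$ and $\si\eta'\preceq\si a$, so
\[
A(\eta)-A(\xi)\le\lambda(u)\bigl(A(\eta')-A(a)\bigr)=\lambda(u)s\bigl(A(\si\eta')-A(\si a)\bigr)\le s\delta .
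\]
Hence $\delta=0$. The first inequality is strict when $\xi$ has infinitely many ones.
\end{proof}

\begin{Def}
A \emph{cut} is a pair $(\cA,\cB)$ of sets of cycles such that $C\in\cA$ and $a(C')\preceq a(C)$ imply $C'\in\cA$, while $C\in\cB$ and $b(C')\succeq b(C)$ imply $C'\in\cB$. Its \emph{members} are the cycles in $\cA\cap\cB$. We write $P(\cA,\cB)$ for the set consisting of $1$ and the periods of the members.
\end{Def}

By \eqref{eq:crit} and Lemma~\ref{lem:order}, the unique cycles are the members of the cut
\begin{equation}\label{eq:cut}
\cA=\{C:A(a(C))<1\},\qquad\cB=\{C:B(b(C))<1\}.
\end{equation}
Since $A$ and $B$ increase with $s$ and $t$, the set of bases in which a given cycle is unique is open and is preserved by increasing $q_0$ and $q_1$.

The \emph{frequency} of a cycle is its proportion of ones. Fix $r=p/q$ and put $h(u)=q|u|_1-p|u|$. If $C$ has frequency $r$, then $h$ vanishes on a full period. So the maxima of $h$ and $-h$ over the factors of $C$ coincide, and we call this number the \emph{width} of $C$.

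\begin{lemma}\label{lem:strip}
The cycles of frequency $r=p/q$ and width at most $q$ are the following.
\begin{enumerate}
\item One cycle $C_r$ of period $q$ and width $q-1$, with $a(C_r)=\rho_r(0^\infty)$ and $b(C_r)=\rho_r(1^\infty)$.
\item The cycles $\rho_r(D)$, where $D$ is any cycle. They have width $q$ and period $q$ times that of $D$, and $a(\rho_rD)=\rho_r(a(D))$, $b(\rho_rD)=\rho_r(b(D))$.
\end{enumerate}
\end{lemma}

\begin{proof}
Such cycles are spelled by the periodic walks on $\{0,\dots,q\}$ in which $0$ is a step by $-p$ and $1$ is a step by $q-p$. A $0$ can be read only from heights $\ge p$, and a $1$ only from heights $\le p$. A walk runs through all residues modulo $q$ in turn, so it returns to $p$ every $q$ steps, and only there does it have a choice. The two excursions from $p$ spell $\rho_r(0)$ and $\rho_r(1)$. The first omits only the height $q$, and the second omits only $0$. Raising the walk of $\rho_r(0^\infty)$ by $1$ shows that $\rho_r(1^\infty)$ lies in the same cycle. The length of any repeating block is a multiple of $q$, since $h$ vanishes on it. This gives the list, the widths and the periods.

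If two walks start at different heights, then at their first disagreement the lower one reads $1$. So $a$ and $b$ are both read from height $p$. Since $\rho_r$ is strictly increasing for $\prec$, the formulae follow.
\end{proof}

\begin{lemma}\label{lem:comp}
Let $C'$ have frequency $r=p/q$ and width at most $q$. If $C$ has frequency greater than $r$, then $a(C)\succ a(C')$. If $C$ has frequency less than $r$, then $b(C)\prec b(C')$. If $C$ has frequency $r$ and greater width than $C'$, then both inequalities hold.
\end{lemma}

\begin{proof}
In the first and third cases, $C$ has a factor $u$ with $h(u)$ greater than the width of $C'$. Take a shortest one. Then $h>0$ on every nonempty prefix of $u$, and $u$ is not a prefix of $\max C'$. Suppose that $u$ begins with $v0$ and $\max C'$ begins with $v1$. Then $h(v1)=h(v0)+q>q$, which is impossible. Hence $\max C\succ\max C'$. The rest is symmetric.
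\end{proof}

Given a cut, put $J=\{r:C_r\in\cA\cap\cB\}$. By Lemma~\ref{lem:strip}, the sets $\cA_r=\{D:\rho_rD\in\cA\}$ and $\cB_r=\{D:\rho_rD\in\cB\}$ again form a cut. Write $P_r=P(\cA_r,\cB_r)$.

\begin{prop}\label{prop:rec}
For every cut,
\begin{equation}\label{eq:rec}
P(\cA,\cB)=\{1\}\cup\bigcup_{p/q\in J}qP_{p/q}.
\end{equation}
The set $J$ is an interval of rationals. If $\inf J<r<\sup J$, then $P_r=\N$. If $J$ has more than one point and $r=p/q\in J$ is an endpoint, then $qP_r$ is an end set at $r$.
\end{prop}

\begin{proof}
The right side of \eqref{eq:rec} is contained in the left by Lemma~\ref{lem:strip}. Let $C$ be a member of frequency $r=p/q$ and period $kq$. By Lemmas~\ref{lem:strip} and~\ref{lem:comp}, $r\in J$. If the width of $C$ is at most $q$, then $k\in P_r$. If it is larger, then every $\rho_rD$ is a member, and $P_r=\N$. This proves \eqref{eq:rec}.

If $J$ contains a number greater than $r$, then Lemma~\ref{lem:comp} puts $C_r$ and every $\rho_rD$ in $\cA$. If it contains a number less than $r$, they all lie in $\cB$. This gives the next two claims. Finally, let $r=\max J>\inf J$. Then $\cB_r$ contains all cycles. Among cycles of period $k$, the sequence $a(D)$ is least for $D=C_{1/k}$, and $a(C_{1/k})$ decreases with $k$. So
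\begin{equation}\label{eq:end}
P_r=\{1\}\cup\{k\ge2:C_{1/k}\in\cA_r\}=\{1\}\cup\{k:k\ge k_0\}
\end{equation}
for some $2\le k_0\le\infty$. The other endpoint is symmetric.
\end{proof}

Call a pair of sequences $(a,b)$ \emph{admissible} if $a$ is a limit of sequences $a(C)$, $b$ is a limit of sequences $b(C)$, and neither is eventually constant. Its cut is $(\{C:a(C)\prec a\},\{C:b(C)\succ b\})$. The equations in the next lemma are those used in \cite{KSZ}.

\begin{lemma}\label{lem:real}
Let $(a,b)$ be admissible.
\begin{enumerate}
\item There are $q_0,q_1>1$ with $A(a)=B(b)=1$, and for any such bases \eqref{eq:cut} is the cut of $(a,b)$.
\item The pair $(\rho_ra,\rho_rb)$ is admissible. The members of its cut are $C_r$ and the cycles $\rho_rD$, where $D$ is a member of the cut of $(a,b)$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) The sequence $a$ begins with $01$ and is at least as large as each of its shifts that begins with $0$. Since $a\ne01^\infty$, its runs of ones have bounded length, say at most $N$. So $A(a)=\sum_{j\ge0}s^{z_j}t^j$ with $z_j\ge\max(1,j/N)$. It follows that $\min(A(a),2)$ is continuous in $(s,t)\in[0,1]^2$. Also $A(a)=0$ for $s=0$, and $A(a)=1/(1-t)\ge1$ for $s=1$. The symmetric statements hold for $B(b)$.

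The Poincar\'e--Miranda theorem \cite{Ku} says that two continuous functions on a square have a common zero if the first is $\le0$ on the left side and $\ge0$ on the right, and the second is $\le0$ on the bottom and $\ge0$ on the top. It gives a solution of $A(a)=B(b)=1$. Here $s,t>0$, and then $s,t<1$. By Lemma~\ref{lem:order}, $A(a(C))<1$ if $a(C)\prec a$, and $A(a(C))\ge1$ otherwise. The same applies to $B$.

(2) Admissibility follows from Lemma~\ref{lem:strip}. If $C$ has frequency greater than $r=p/q$, or frequency $r$ and width greater than $q$, then $a(C)\succ a(\rho_rD)$ for all $D$, and so $a(C)\succeq\rho_ra$. If its frequency is less than $r$, then likewise $b(C)\preceq\rho_rb$. The remaining cycles are listed in Lemma~\ref{lem:strip}, and we use that $\rho_r$ is strictly increasing.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:two}(1) and (2)]
For $\br=(r_1,\dots,r_k)\in\mathcal R_n$, put $C_\br=\rho_{r_1}\cdots\rho_{r_{k-1}}(C_{r_k})$. It has period $n$, with $a(C_\br)=\rho_\br(0^\infty)$ and $b(C_\br)=\rho_\br(1^\infty)$. By \eqref{eq:rec} and induction on $n$, a cut with a member of period $n$ has a member $C_\br$ with $\br\in\mathcal R_n$. This is the criterion in (1).

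By Lemma~\ref{lem:comp}, the cut of $((01)^\infty,(10)^\infty)$ has no members. Applying $\rho_\br$ to this pair and using Lemma~\ref{lem:real}, we get bases whose unique cycles are exactly the $C_{(r_1,\dots,r_j)}$ with $j\le k$. So no $\br$ can be omitted, and every finite chain occurs. For an infinite sequence $(r_j)$, take the limits of $\rho_{r_1}\cdots\rho_{r_k}(0^\infty)$ and $\rho_{r_1}\cdots\rho_{r_k}(1^\infty)$. Repeated use of Lemma~\ref{lem:real}(2) shows that the members are exactly the $C_{(r_1,\dots,r_j)}$ with $j\ge1$. So every infinite chain occurs.

Now consider any cut. If $J$ is empty, its set of periods is $\{1\}$. If $J=\{p/q\}$, it is $\{1\}\cup qP_{p/q}$, and we pass to the cut $(\cA_{p/q},\cB_{p/q})$. If this continues forever, we get an infinite chain. If $0<\inf J<\sup J<1$, then Proposition~\ref{prop:rec} gives $\{1\}\cup Q$ with $Q$ basic. If $\sup J=1$ and $n\ge2$ is a period, then $(n'-1)/n'\in J$ for all $n'\ge n$. So the periods other than $1$ form a set $\{n:n\ge n_0\}$, and the same holds if $\inf J=0$. This set is basic, with $\alpha=1/(4n_0)$, $\gamma=2/(2n_0-1)$ and empty end sets. Thus only the listed sets occur.

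By Lemma~\ref{lem:real}, it remains to obtain $\{1\}\cup Q$ from an admissible pair when $Q$ is basic. If $E_\gamma$ is empty, let $a$ be the increasing limit of $a(C_r)$ as $r\uparrow\gamma$. By Lemma~\ref{lem:strip} it has frequency $\gamma$, so it is not eventually constant, and $C_r\in\cA$ exactly when $r<\gamma$. If $E_\gamma$ is nonempty, put
\[
a=\rho_\gamma\bigl(a(C_{2/(2k_0-1)})\bigr)\ \text{ if }k_0<\infty,\qquad
a=\rho_\gamma(010^\infty)=\lim_{k\to\infty}a(\rho_\gamma C_{1/k})\ \text{ if }k_0=\infty .
\]
Then $C_r\in\cA$ exactly when $r\le\gamma$, and $C_{1/k}\in\cA_\gamma$ exactly when $k\ge k_0$. Choose $b$ symmetrically from $\alpha$ and $E_\alpha$. Then \eqref{eq:rec} and \eqref{eq:end} give the required set.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:two}(3)]
The numbers $\tau_n$ exist by the observation after \eqref{eq:cut}. Write $\mu=\rho_{1/2}$ and $T_k=\mu^{k-1}(C_{1/2})$. The sequences $a(T_k)=\ov{b(T_k)}$ increase strictly to $\m$. For $n=2^i(2j+1)$ with $j\ge1$, put $S_n=\mu^i(C_{(j+1)/(2j+1)})$ and $a_n=a(S_n)$. By Lemmas~\ref{lem:strip} and~\ref{lem:comp}, $n\lhd n'$ implies $a_n\prec a_{n'}$ for such $n,n'$.

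We claim that if all the $T_k$ are unique, then for these $n$
\begin{equation}\label{eq:or}
n\in\Per(q_0,q_1)\iff A(a_n)<1\ \text{ or }\ B(\ov{a_n})<1 .
\end{equation}
Since $b(S_n)\succ b(T_{i+1})$, the inequality $A(a_n)<1$ makes $S_n$ unique. The other inequality makes $\ov{S_n}$ unique. Conversely, by (1), period $n$ gives a unique cycle $\mu^l(D)$ of that period with $l\le i$, where $D$ has frequency different from $1/2$. By symmetry, let it exceed $1/2$. If $l=i$, this frequency is at least $(j+1)/(2j+1)$. If $l<i$, then $\mu^{i-l}(C_{(j+1)/(2j+1)})$ has frequency $1/2$ and width $2$. In both cases Lemma~\ref{lem:comp} gives $a(\mu^lD)\succeq a_n$, so $A(a_n)<1$.

Suppose that the path is at $(\be_{KL},\be_{KL})$ at time $\tau_*$. There $A(\m)=B(\ov\m)=1$, so, as in the preceding proof, the unique cycles are exactly the $T_k$. Hence $\tau_{2^k}<\tau_*\le\tau_n$ whenever $n$ is not a power of $2$. Up to time $\tau_*$, the only possible unique cycle of period $2^{k+1}$ is $T_{k+1}$. By continuity, $A(a(T_{k+1}))\le1$ and $B(b(T_{k+1}))\le1$ at time $\tau_{2^{k+1}}$. Lemma~\ref{lem:order} shows that $T_k$ is then unique, so $\tau_{2^k}<\tau_{2^{k+1}}$. Now let $n\lhd n'$, neither being a power of $2$. At time $\tau_{n'}$ we have $A(a_{n'})\le1$ or $B(\ov{a_{n'}})\le1$. By Lemma~\ref{lem:order} and \eqref{eq:or}, $n$ is then a period, so $\tau_n<\tau_{n'}$.

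Conversely, suppose that the $\tau_n$ are in the Sharkovski\u{\i} order. At time $\sup_k\tau_{2^k}$ the periods are exactly the powers of $2$. A basic set contains all multiples of some integer, so $J=\{1/2\}$. The same holds for $(\cA_{1/2},\cB_{1/2})$, and so on. Thus every $T_k$ is unique, and \eqref{eq:or} gives $A(a(T_k))<1\le A(a_{3\cdot2^k})$. Letting $k\to\infty$, we get $A(\m)=1$, and likewise $B(\ov\m)=1$. Since $\m=\mu(\m)$,
\[
A(\m)=\sum_{k\ge0}(st)^k\bigl(\m_k+s(1-\m_k)\bigr),\qquad
B(\ov\m)=\sum_{k\ge0}(st)^k\bigl(\m_k+t(1-\m_k)\bigr).
\]
Hence $s=t$, and $A(\m)=1$ becomes the equation that defines $\be_{KL}$.
\end{proof}

\section{Arbitrary real digits without holes}\label{sec:line}

From now on there is one base, and constant cycles are allowed. The \emph{piece} of a digit $e$ is $e+K/\be$. The \emph{orbit} of $\e$ consists of the points $x_k=\pi(\si^k\e)$. It satisfies $x_{k+1}=\be(x_k-\e_k)$, and every bounded solution of this recursion is the orbit of $\e$. A sequence is unique if and only if each $x_k$ lies in the piece of $\e_k$ only. The following lemma is a consequence of the criterion of Pedicini \cite{Pe}.

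\begin{lemma}\label{lem:mono}
Let $\Om\subset\R$. The bases without holes form an interval $(1,\be^*]$. A sequence that is unique in one of these bases is unique in all larger bases, and a periodic one is also unique in all slightly smaller bases. Consequently, if $U_n(\Om)$ meets $(1,\be^*]$, it is an open half-line.
\end{lemma}

\begin{proof}
Let $e_1<\dots<e_m$ be the digits. There are no holes exactly when the convex hulls of the pieces leave no gap, that is, when $\max_i(e_{i+1}-e_i)\le(e_m-e_1)/(\be-1)$. If $\e_k=e_i$, then $x_k$ avoids the convex hulls of the other pieces exactly when
\[
\sum_{j\ge1}(\e_{k+j}-e_1)\be^{-j}<e_{i+1}-e_i,\qquad
\sum_{j\ge1}(e_m-\e_{k+j})\be^{-j}<e_i-e_{i-1},
\]
the first inequality being omitted if $i=m$ and the second if $i=1$. These conditions are always sufficient for uniqueness, and they are necessary when there are no holes. Their left sides are continuous and nonincreasing in $\be$. A periodic sequence has only finitely many of them to satisfy.
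\end{proof}

The next proof follows the idea of Hofbauer's Markov diagram \cite{Ho}, but needs only a finite graph.

\begin{proof}[Proof of Theorem~\ref{thm:line}(1)]
Let $I_e$ be the set of points that lie in the piece of $e$ only. It is an interval, possibly empty, and is open in $K$. Let $G_N$ be the graph whose vertices are the words $w$ of length $N$ such that $\pi(\eta)\in I_{w_0}$ for all $\eta$ beginning with $w$. Its edges are given by overlaps of length $N-1$. Every infinite walk in $G_N$ spells a unique expansion. By compactness, every compact $\si$-invariant set of unique expansions is spelled by walks in $G_N$ for all large $N$. If this set is an irreducible subshift, the walks lie in one strongly connected component.

Call two unique cycles \emph{equivalent} if they lie in the same strongly connected component of $G_N$ for some $N$, and hence for all larger $N$. The periods in an equivalence class form an elementary set. Indeed, suppose that the class has more than one cycle, and let $g$ be the greatest common divisor of its periods. For large $N$ the corresponding component has period $g$ and is not a single circuit. By the Perron--Frobenius theorem \cite[Chapter~4]{LM}, the number of its closed walks of length $n\in g\N$ is asymptotic to $g\kappa^n$ for some $\kappa>1$. So every large $n\in g\N$ is a least period.

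Take finitely many classes whose smallest period lies in $[x,2x]$, and choose a shortest cycle from each. Let $\Lambda$ be the union of their orbits. Call a chosen cycle \emph{outer} if its orbit contains the least or the greatest point of some $\Lambda\cap I_e$. There are at most $2m$ outer cycles, so the union $\Lambda_0$ of their orbits has at most $4mx$ points.

Form a graph $\Gamma$ whose vertices are the closed intervals between consecutive points of the sets $\Lambda_0\cap I_e$. There are fewer than $4mx$ of them. Draw an edge from $H\subset I_e$ to $H'$ if $\be(H-e)\supset H'$. Every infinite walk in $\Gamma$ is followed by an orbit, so it spells a unique expansion. The walks in one strongly connected component of $\Gamma$ spell an irreducible subshift, so the cycles spelled there are equivalent.

The orbit of a chosen cycle that is not outer lies in the interiors of these intervals. Since the endpoints of $\be(H-e)$ belong to $\Lambda_0$, it follows a closed walk in $\Gamma$. This walk cannot repeat a vertex within one period, for that would give a shorter equivalent cycle. Two such walks cannot share a vertex, for the cycles would be equivalent. Each walk has at least $x$ vertices, so there are fewer than $4m$ of them. Hence fewer than $6m$ classes were taken.
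\end{proof}

We now turn graphs into digit sets. Let $G$ have vertices $1,\dots,V$. Its edges are triples $(v,y,v')$, leading from $v$ to $v'$ and carrying a \emph{label} $y\in\{0,\dots,N-1\}$. Let $\be\ge3NV+3$, and put
\[
z_v=3+3N(v-1),\qquad Z=(-1,3N-1),\qquad W(v,y)=z_v+3y+Z/\be .
\]
The \emph{zones} $z_v+Z$ are disjoint open subintervals of $(0,\be)$. The \emph{windows} $W(v,y)$ have length less than $1$ and lie in the zone of $v$, one around each of the points $3,6,\dots,3NV$. For a label sequence $\by=y_0y_1\dots$, the point
\[
\Pi(v,\by)=z_v+3\sum_{k\ge0}y_k\be^{-k}
\]
lies in $W(v,y_0)$ and is strictly increasing in $\by$ for the lexicographic order.

Let $F$ be the complement of the windows in $[0,\be]$. Its components are closed intervals of length at least $2$. In each component $[l,r]$ choose finitely many \emph{fillers}, running from $l$ to $r-1$ in steps of at most $1/\be$. To the edge $(v,y,v')$ assign the digit $z_v+3y-z_{v'}/\be$. Let $\Om_G$ consist of the fillers and these edge digits. Its extreme elements are $0$ and $\be-1$, so $K\subset[0,\be]$ and the piece of $e$ lies in $[e,e+1]$.

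\begin{lemma}\label{lem:fill}
Let $\Om_G\subset\Om\subset[0,\be-1]$. Then $F\subset K$. Apart from $0^\infty$ and $(\be-1)^\infty$, every periodic unique expansion has its whole orbit in the windows.
\end{lemma}

\begin{proof}
Let $x$ lie in a component $[l,r]$ of $F$. If $x\le r-1$, the largest filler $e\le x$ gives $\be(x-e)\in[0,1]$. If $x\ge l+1$, the smallest filler $e\ge x-1$ gives $\be(x-e)\in[\be-1,\be]$. At least one case applies, and both target intervals lie in $F$. Repeating the step yields an expansion of $x$, so $F\subset K$.

A unique expansion whose orbit meets $F$ must obey this rule. So the orbit enters $[0,1]$ or $[\be-1,\be]$ and stays there. Consider the first case, the second being symmetric. If $x\in[0,1]$ is at least the second filler, then the two largest fillers not exceeding $x$ both send it into $[0,2]\subset K$, contrary to uniqueness. So the expansion ends in $0^\infty$.
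\end{proof}

\begin{lemma}\label{lem:graph}
For the digit set $\Om_G$, the expansions of $\Pi(v,\by)$ correspond bijectively to the infinite paths from $v$ labelled $\by$. Apart from $0^\infty$ and $(\be-1)^\infty$, the periodic unique expansions are the periodic paths that are the only paths with their initial vertex and labels. If every vertex has an outgoing edge with every label, then $K=[0,\be]$.
\end{lemma}

\begin{proof}
For $e\in\Om_G$, the interval $[e,e+1]$ meets $W(v,y)$ only if $e$ is the digit of an edge $(v,y,v')$. In that case it contains the window, and $x\mapsto\be(x-e)$ maps the window onto the zone of $v'$ and $\Pi(v,y\by)$ to $\Pi(v',\by)$. This gives the first claim. It also shows that an orbit staying in the windows follows a path, so Lemma~\ref{lem:fill} gives the second. Under the last hypothesis the intervals $[e,e+1]$ cover $[0,\be]$, which gives the third.
\end{proof}

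\begin{proof}[Proof of Theorem~\ref{thm:line}(2) and (3)]
(2) The given set is a union of finitely many singletons and sets $\{gk:k\ge k_0\}$. For a singleton take a circuit of that length. For the other type take circuits of lengths $gk_0,g(k_0+1),\dots,2gk_0$ with one common vertex. Every $k>2k_0$ equals $k'+jk_0$ with $k_0<k'\le2k_0$ and $j\ge1$, so this graph has exactly the required periods. (The periods of finite graphs in general are described in \cite{DP}.)

Take the disjoint union of these graphs, and give distinct labels to the edges leaving each vertex. Add two new vertices, with all possible edges from them to themselves and to each other. For each label missing at an old vertex, add an edge with that label to a new vertex. By Lemma~\ref{lem:graph} there are no holes, and the unique cycles are the old cycles and two constant sequences.

(3) Let $G$ consist of disjoint circuits of lengths $2,\dots,n$, with $N=1$, and construct $\Om_G$ in base $\be'=3V+3$. There is one unique cycle of each period $2,\dots,n$, and their orbits consist of the points $3v$. By Lemma~\ref{lem:mono} there is an interval $I=(\be'-\delta,\be')$ in which there are no holes and the unique cycles are the same. We may assume that for $\be\in I$ the orbit points move by less than $1/2$, and the pieces have length between $1$ and $3/2$.

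Choose a point $\xi_k(\be)$ on the orbit of period $k$. It is strictly decreasing in $\be$. Add the digits $\xi_k(\be_k)$ for $2\le k\le n$. For $\be\in I$ this does not change $K$, so no unique expansion uses a new digit. The piece of the digit $\xi_k(\be_k)$ contains $\xi_k(\be)$ exactly when $\be\le\be_k$, and it contains no other point of these orbits. So $U_k\cap I=(\be_k,\be')$, and Lemma~\ref{lem:mono} finishes the proof.
\end{proof}

\section{Impossibility of a general Sharkovski\u{\i} theorem}\label{sec:all}

We begin on the line. The digit $e^*$ will encode an infinite list of tests, one for each cycle that is to remain unique. Every other cycle will acquire a second expansion.

\begin{proof}[Proof of Theorem~\ref{thm:all}(1)]
The first assertion is the case $L=2$ of the second. We use \emph{letters} $x\in\{0,\dots,L-1\}$ and \emph{instructions} $i\in\{0,\dots,L\}$. A pair $(x,i)$ is the label $x+Li$, so $N=L(L+1)$.

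The graph $G$ has five vertices $R,M,M',S,S'$, numbered in this order. The vertex $M'$ has the same outgoing edges as $M$, and $S'$ the same as $S$. An edge ``to $M$'' stands for two edges, to $M$ and to $M'$, and similarly for $S$. The edges are given by the table.
\[
\begin{array}{c|l|l}
\text{from}&i=0&i\ge1\\ \hline
R&\text{to $R$, and also to $M$ if $x\ne0$}&\text{none}\\
M&\text{to $M$ if $x\ne0$, none if $x=0$}&\text{to $M$ if $x=i-1$, otherwise to $S$}\\
S&\text{to $M$}&\text{to $S$}
\end{array}
\]
Put $\Om=\Om_G$. The hypothesis on $\be$ is precisely $\be\ge3NV+3$.

For each $n\ge2$ choose $c_n$ distinct words of length $n-1$ over $\{1,\dots,L-1\}$, and list all of them as $w_1,w_2,\dots$. Put $n_j=|w_j|+1$ and $y^{(j)}=(0w_j)^\infty$, indexed from $0$. Choose consecutive intervals of integers $I_1,I_2,\dots$, starting at $1$, such that $I_j$ has at least $2n_j+1$ elements and its last element is a multiple of $n_j$. Define instructions $i_1,i_2,\dots$ by
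\[
i_k=0\ \text{ if }k=\max I_j,\qquad i_k=y^{(j)}_k+1\ \text{ for the other }k\in I_j .
\]
If the list is finite, put $i_k=1$ for all remaining $k$. While reading $I_j$, a path is at $M$ or $M'$ exactly as long as its letters agree with $y^{(j)}$. Therefore:
\begin{equation}\label{eq:test}
\begin{gathered}
\text{there is no infinite path from $M$ labelled $(x_k+Li_k)_{k\ge1}$}\\
\text{if and only if, for some $j$, we have $x_k=y^{(j)}_k$ for all $k\in I_j$.}
\end{gathered}
\end{equation}
Put
\[
\theta=3L\sum_{k\ge1}i_k\be^{1-k}\in[0,3N-2),\qquad e^*=z_R-\frac{z_M+\theta}{\be}\in(2,3).
\]
The only window that meets $[e^*,e^*+1]$ is $W(R,0)$. The digit $e^*$ sends this window to the right of the zone of $R$, and it sends
\[
\Pi(R,0x_1x_2\dots)\quad\text{to}\quad\Pi\bigl(M,(x_k+Li_k)_{k\ge1}\bigr).
\]
For $v\ne R$, the expansions of $\Pi(v,\by)$ are still those of Lemma~\ref{lem:graph}, since no edge leads back to $R$. For the same reason a periodic orbit in the windows cannot use $e^*$. By Lemma~\ref{lem:fill}, every unique cycle other than the two extreme ones is therefore a periodic path in $G$. A path that avoids $R$ is not unique, because the vertices are doubled. So we need only consider paths that stay at $R$, each given by a periodic sequence of letters $x=x_0x_1\dots$.

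A second expansion must leave $R$ at some position $s$. If $x_s\ne0$, it takes an edge to $M$, and it can be continued forever exactly when $x$ contains no $0$. If $x_s=0$, it uses $e^*$. By \eqref{eq:test}, $x$ is unique if and only if it contains a $0$ and
\begin{equation}\label{eq:pass}
\text{for each $s$ with $x_s=0$ there is $j(s)$ such that $x_{s+k}=y^{(j(s))}_k$ for all $k\in I_{j(s)}$.}
\end{equation}
Each $y^{(j)}$ has this property.

Conversely, let $x$ have this property and period $n$, and regard positions modulo $n$. Put $p_j=\max I_j-2n_j$. For each position $s$ of a zero, the word $0w_{j(s)}0w_{j(s)}0$ begins at the position $f(s)=s+p_{j(s)}$. The letters between $f(s)$ and the next zero determine $j(s)$, and hence $s$. So $f$ is an injection of the finite set of positions of zeros into itself, and is thus a bijection. Hence every zero of $x$ begins a word $0w_j0w_j0$. Consecutive blocks between zeros are then equal, and $x$ is a shift of some $y^{(j)}$. So there are exactly $c_n$ unique cycles of each period $n\ge2$.
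\end{proof}

Without holes the preceding test is not available. Instead we force a cycle to repeat exactly by measuring distances between marked positions.

\begin{proof}[Proof of Theorem~\ref{thm:all}(2)]
\emph{Step 1: a rigid system of distances.} Let $\mathcal M$ be the Moser--de Bruijn set of nonnegative integers whose digits in base $4$ are $0$ or $1$. Put $X_1=\{a+1:a\in\mathcal M\}$ and $X_2=\{2a+1:a\in\mathcal M\}$. Every integer $h\ge2$ is in exactly one way the sum of an element of $X_1$ and an element of $X_2$, and the summands are different if $h\ge3$. Neither set contains a nonconstant three-term arithmetic progression, since adding two elements of $\mathcal M$ involves no carries.

Let $(X,Y)$ be $(X_1,X_2)$ or $(X_2,X_1)$, and let $\nu\in\{0,1\}$. This makes four \emph{choices}. Write $2X=\{2x:x\in X\}$. Consider sequences $(g_i)_{i\in\mathbb Z}$ of positive integers such that, for all $i\equiv0\pmod3$,
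\begin{gather*}
g_i,\ g_{i+2}\in X,\qquad g_i+g_{i+1},\ g_{i+1}+g_{i+2}\in Y,\\
g_{i+2}+g_{i+3}\in2X,\qquad g_{i+1}+g_{i+2}+g_{i+3}+g_{i+4}\in2Y,\\
2(g_i+g_{i+1}+g_{i+2})+\nu\in P .
\end{gather*}
The first line gives two decompositions of $g_i+g_{i+1}+g_{i+2}$, so $g_i=g_{i+2}$. The second line then gives $g_{i+2}=g_{i+3}$ and $g_{i+1}=g_{i+4}$. Thus the solutions are the repetitions of $(x,y-x,x)$, where $x\in X$, $y\in Y$, $x<y$ and $n=2(x+y)+\nu\in P$. Over the four choices, the values of $n$ are exactly the elements of $P$ that are at least $6$.

Introduce times $\tau_i$ with $\tau_{i+1}-\tau_i=g_i+\nu$ for $i\equiv5\pmod6$, and $\tau_{i+1}-\tau_i=g_i$ otherwise. All the conditions, including $g_i\ge1$, take the form
\begin{equation}\label{eq:times}
\tau_j-\tau_i\in R_{i,j}\qquad(0<j-i\le4),
\end{equation}
for certain sets $R_{i,j}=R_{i+6,j+6}\subset\N$. The solutions satisfy $\tau_{i+6}=\tau_i+n$. Choose a colouring $\chi:\N\to\{1,\dots,N-1\}$ such that all the sets $R_{i,j}$, for all four choices, are unions of colour classes. Here $N$ can be taken independent of $P$.

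\emph{Step 2: three real digit sets.} Suppose that each vertex of a graph has exactly one outgoing edge with each label. By Lemma~\ref{lem:graph}, $K=[0,\be]$ and every periodic path is unique. Given an edge $(v,y,v')$ and a label sequence $\omega$, we may add the digit $\Pi(v,y\omega)$. This does not change $K$, so the new digit occurs in no unique expansion. Its piece meets only the window $W(v,y)$, and it contains $\Pi(v,y\by)$ exactly when $\by\succeq\omega$. So we lose precisely the periodic paths in which this edge is somewhere followed by labels $\succeq\omega$. We call this a \emph{ban}.

The \emph{control graph} consists of a circuit of length $6$ for each of the four choices, and a circuit of length $k$ for each $k\in P\cap[2,5]$. The edges of these circuits are called \emph{forward} and have label $0$. On each circuit of length $6$ they are numbered cyclically modulo $6$. Each vertex also has a loop with label $1$. After each loop we ban $1^\infty$, so that every remaining periodic path goes round its circuit. Call the resulting digit set $\Om^0$.

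The \emph{clock graph} has one vertex and $N$ loops. Put $\hat0=0$, and $\hat y=N-y$ for $y\ne0$. Let $\Om^+$ be obtained by banning $\chi(1)\chi(2)\dots$ after the label $0$, and $\Om^-$ by banning $\widehat{\chi(1)}\widehat{\chi(2)}\dots$ after the label $0$. For $y\ne\chi(k)$, the inequalities $y<\chi(k)$ and $\hat y<\widehat{\chi(k)}$ both hold exactly when $y=0$. So a periodic label sequence $c$ is unique for $\Om^+$, with $\hat c$ unique for $\Om^-$, if and only if after each $0$ it reads $\chi(1)\chi(2)\dots$ up to the next $0$. The size of $\be$ needed for these three sets does not depend on $P$.

\emph{Step 3: coupling.} The product $\Om^0\times(\Om^+\times\Om^-)^6$ has attractor $[0,\be]^{13}$, and a sequence is unique exactly when all its coordinates are. Call a product of thirteen sets a \emph{cell} if each factor is a window, $\{0\}$ or $\{\be\}$. By Lemma~\ref{lem:fill}, the orbits of unique cycles lie in the cells.

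We can \emph{forbid} a cell that has a window factor by adding one digit. Its coordinate is $\inf W$ for a window $W$, $0$ for the factor $\{0\}$, and $\be-1$ for the factor $\{\be\}$. Its piece is a unit cube that contains this cell and meets no other. The digit is not one used in that cell, since $\inf W$ is not an edge digit. As the attractor does not change, we lose exactly the unique cycles that visit the cell, and gain none.

Forbid every cell with a window factor, except those that satisfy the following conditions. All thirteen factors are windows, so they display an edge of the control graph and six pairs of labels. These pairs have the form $(c_i,\widehat{c_i})$, with $i\in\mathbb Z/6\mathbb Z$. Moreover:
\begin{itemize}
\item on a circuit of length $k\le5$, the edge is forward and all the $c_i$ are $0$;
\item on a circuit of length $6$, we have $c_i=0$ exactly when the edge is forward edge number $i$;
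\item if the edge is forward edge number $j$ on a circuit of length $6$, then $c_i\in\chi(R_{i,j})$ for $i=j-4,\dots,j-1$, the sets being those of the corresponding choice.
\end{itemize}
The vertices of the cube remain as unique constant sequences. Each circuit of length $k\le5$ carries exactly one unique cycle, of period $k$. On a circuit of length $6$, let $\tau_i$ be the successive times of the forward edges. By Step~2 they determine all the clocks, and the clock $c_i$ shows $\chi(\tau_j-\tau_i)$ at time $\tau_j$ for $0<j-i\le4$. So the unique cycles there correspond to the solutions of \eqref{eq:times}, and their periods are the numbers $n=\tau_6-\tau_0$. By Step~1, the set of all periods is $P$.
\end{proof}

The other conclusion of Theorem~\ref{thm:acs}, that $U_n$ is an interval, fails as soon as a third digit is allowed.

\begin{prop}\label{prop:three}
Let $\gamma\in(2.5,2.6)$ be a root of $x^4-2x^3-2x^2+x+1$, and put $b=\gamma^2-1$, $c=\gamma^2$. Then $U_2(\{0,b,c\})$ contains $(\gamma,\infty)$ and accumulates at $\gamma$ from the left, but does not contain $\gamma$.
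\end{prop}

\begin{proof}
The equation for $\gamma$ says that $\gamma^5=b^2(\gamma+1)$. So in base $\gamma$,
\[
\pi((b0)^\infty)=\pi(c0^\infty),\qquad\pi((c0)^\infty)=\pi(bb0^\infty),\qquad
\pi((bc)^\infty)=\pi(c(c0)^\infty),
\]
and none of the three cycles of period $2$ is unique.

For $\be\ge2.5$ we have $c/(\be-1)<b$. Hence the piece of $0$ is disjoint from the other two, and $K$ misses the intervals $\be^{-k}\bigl(c/(\be-1),b\bigr)$ for all $k\ge0$. It follows that $(b0)^\infty$ is unique exactly when the digit $c$ cannot replace its first digit, that is, when
\[
f(\be)=\be\Bigl(\frac{b}{\be^2-1}-1\Bigr)\notin K .
\]
For $\be>\gamma$ we have $f(\be)<0$. As $\be\uparrow\gamma$, $f(\be)$ is positive and tends to $0$. By continuity it equals $\be^{-k}\sqrt{bc/(\be-1)}$, for some integer $k\ge0$, at bases arbitrarily close to $\gamma$. These bases belong to $U_2$.
\end{proof}

\section{Concluding remarks and an open problem}

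\begin{rmk}
Parts (1) and (2) of Theorem~\ref{thm:line} fall short of an exact classification. Infinite unions do occur, for instance the powers of $2$ in base $\be_{KL}$, and we have not decided which ones.
\end{rmk}

\begin{rmk}
Theorem~\ref{thm:all} rules out a forcing relation valid for all digit sets. It does not describe the sets $U_n$ for a particular one, such as the vertices of a triangle singled out in \cite{ACS}. We have not tried to minimise the constants $93$ and $13$.
\end{rmk}

\medskip\noindent
\textbf{Open problem.} Let $d_0$ be the least dimension in which every set containing $1$ is the set of periods of a system without holes. Theorems~\ref{thm:line} and~\ref{thm:all} show that $2\le d_0\le13$. Is $d_0=2$? On the line, what is the least number of digits with which every such set can be obtained when holes are allowed?

\end{document}
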